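\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{Uniqueness, stability, and confinement in the full rainbow gap equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the chiral-limit quark gap equation with Cornwall's confining propagator $8\pi K_F/(q^2+m^2)^2$ and massive one-gluon exchange. We keep the wave-function factor $A(p^2)$, make no angle approximation, and remove the ultraviolet cutoff. We prove that the coupled equations have exactly one stable solution, up to the sign of the mass, and at most one solution with a positive scalar self-energy. The same holds for the standard Landau-gauge kernels of hadron phenomenology. In the broken phase the ladder Bethe-Salpeter equation has no tachyon in any channel, and the pion is its only zero-momentum solution. Confinement always breaks chiral symmetry when $m$ is small enough. For the confining term alone we give an exact criterion for breaking, show that the symmetry is unbroken for $m^2\ge 0.6K_F/\pi$ and broken at $m^2=0.1K_F/\pi$, and derive the law $M^2(0)\sim(K_F/\pi)\ln(K_F^{1/2}/m)$ as $m\to0$. The entropic condition $m=\alpha M(0)$ has a solution for every $\alpha>0$.
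\end{abstract}
\maketitle

\section{Introduction}

\subsection{General}

Our aim is to determine which solutions a confining gap equation has once its usual simplifications are dropped. Cornwall \cite{corn} argued that entropy cuts off the confining propagator $1/q^4$ at a mass $m=\alpha M(0)$, where $M$ is the running quark mass and $\alpha\approx1$. He set the quark wave-function factor $A$ to one and replaced the angular integrals by step functions. A numerical solution then gave chiral symmetry breaking (CSB) with $M^2(0)\approx K_F/\pi$, where $K_F$ is the string tension. Doff, Machado and Natale \cite{doff} estimated the largest $m$ allowing CSB within the same two approximations, and the model was later applied to many flavors \cite{cap}.

The classical rigorous results on gap equations treat a single equation for the mass, at fixed coupling \cite{mn,wat}. For the coupled equations with a running coupling, the strongest result we know is that of Roberts \cite{rob}. It gives existence of a positive solution, for any current mass, provided that a lower barrier for $A$ can be found and an associated linear operator is supercritical. It does not address uniqueness. Wang {\em et al.} \cite{wang} found numerically that the equations have many solutions, and argued from examples that only one is stable.

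We make three main points.

The first is that in the chiral limit there is always exactly one stable solution, up to a sign (Theorem 1). No assumption is made on the strength of the interaction, on the sign of the kernel of the $A$ equation, or on $A$ itself.

The second concerns the pion. That CSB gives a massless ladder pion is well known \cite{ds}. We prove that it lies strictly at the top of the Euclidean Bethe-Salpeter spectrum, so that there are no tachyons (Theorem 2).

The third is that confinement does drive CSB in the full equations, but with different numbers from those found at $A=1$ (Theorems 3 and 4). In particular, the values of $m$ used in \cite{corn} lie in the symmetric phase of the purely confining equation. As a subsidiary point, we prove the renormalization-group tail of the mass with its exact prefactor (Theorem 5).

The method is borrowed from random-matrix theory. The rainbow equation has the form $VW+\eta(W)W=1$ with $\eta$ positivity preserving. Helton, Rashidi Far and Speicher \cite{hrs} proved that such an equation has a unique solution with positive real part, when $V$ and $\eta$ are bounded and $\mathrm{Re}\,V$ is strictly positive. The operator $F$ below, and the idea of extracting $L^2$ bounds from $\|F\|\le1$, come from Ajanki, Erd\H{o}s and Kr\"uger \cite{aek}. In our problem $\mathrm{Re}\,V=0$, the kinetic term is unbounded, and the kernel is marginal in the ultraviolet (UV), so we prove what we need directly.

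\subsection{The confining propagator and gluon exchange}

With Hermitian Euclidean Dirac matrices, the gap equation is
\begin{equation}\label{gap}
S^{-1}(p)\equiv i\slashed{p}A+B=i\slashed{p}+\int\!\frac{\dd^4k}{(2\pi)^4}\,D_{\mu\nu}(p-k)\gamma_\mu S(k)\gamma_\nu ,\qquad M=B/A,
\end{equation}
\begin{equation}
D_{\mu\nu}(q)=\delta_{\mu\nu}D_c+(\delta_{\mu\nu}-\hat q_\mu\hat q_\nu)G(q^2),\qquad D_c=\frac{8\pi K_F}{(q^2+m^2)^2},\quad m>0 .
\end{equation}
We allow two cases. In the purely confining case, $G\equiv0$ and $K_F>0$. Otherwise $K_F\ge0$, and $G$ is any positive $C^1$ function on $[0,\infty)$ such that, for some $a>0$ and large $z$,
\begin{equation}\label{hyp}
zG(z)=\frac{16\pi^2a}{3\ln z}+O\Big(\frac1{\ln^2z}\Big),\qquad (zG)'=O\Big(\frac1{z\ln^2z}\Big).
\end{equation}
This includes the massive gluon of \cite{corn}, $G=C_2\bar g^2(z)/(z+m_g^2)$, for which $a$ is the Lane constant. It also includes the Maris-Tandy and Qin-Chang kernels \cite{mt,qc}.

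\subsection{Solutions and stability}

Put $V=pA$, $n=B+iV$, $u=1/|n|$ and $\dd\mu=k^3\dd k/8\pi^2$. Let $\langle\cdot\rangle$ be the average over the angle $\theta$ between $p$ and $k$, and let $q=p-k$. Doing the angular integrals first, Eq.~(\ref{gap}) becomes
\begin{equation}\label{rad}
B(p)=\int\!\dd\mu\,T(p,k)Bu^2,\qquad V(p)=p+\int\!\dd\mu\,L(p,k)Vu^2,
\end{equation}
where
\begin{equation}\label{TL}
T=\langle t(q)\rangle,\quad t=4D_c+3G,\qquad
L=\big\langle 2D_c\cos\theta+G\,[\cos\theta+2(\hat p\cdot\hat q)(\hat k\cdot\hat q)]\big\rangle .
\end{equation}

A {\em solution} is a real pair $(B,V)$, with $n\neq0$ almost everywhere, for which the integrals in (\ref{rad}) converge absolutely and
\begin{equation}\label{chiral}
\int\!\dd\mu\,B^2u^2<\infty .
\end{equation}
Condition (\ref{chiral}) specifies the chiral limit, since it excludes the tail $B\sim(\ln p)^{-a}$ of a current mass.

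A solution is {\em stable} if the pseudoscalar ladder kernel at zero total momentum, $F(p,k)=u(p)T(p,k)u(k)$, has norm at most one on $L^2(\dd\mu)$. Equivalently,
\begin{equation}\label{stab}
\iint\!\dd\mu\,\dd\mu\;h\,T\,h\le\int\!\dd\mu\,h^2|n|^2\qquad\text{for all }h\ge0 .
\end{equation}
We shall often use the Schur test: a symmetric positive kernel with $Ff\le f$ for some $f>0$ has norm at most one.

\subsection{Organization of the paper}

Section \ref{bounds} derives bounds from stability alone, and Sec.~\ref{unique} uses them to prove existence and uniqueness. Section \ref{pion} treats the Bethe-Salpeter equation. Sections \ref{conf} and \ref{small} study the confining gap equation at finite and at small $m$. Section \ref{uv} gives the UV behavior when both terms are present.

\section{\label{bounds}What stability implies}

Fix a unit of mass. Let $p_<$ and $p_>$ be the smaller and larger of $p,k$, and put $\ell(p)=\ln(e+p^2)$ and $w(p)=[(1+p)^2\ell(p)]^{-1}$. Constants $c,C$ depend only on the kernel, and are locally uniform in $m>0$.

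\medskip\noindent{\bf Lemma 1.} {\em The kernels satisfy}
\begin{equation}\label{kb}
|L|<T\le Cw(p_>),\qquad |L|\le C\,\frac{p_<}{p_>}\,\frac{w(p_>)}{\ell(p_>)} .
\end{equation}

\noindent{\em Proof.} The first inequality is immediate from (\ref{TL}). For the confining parts, put $x=p^2$, $y=k^2$ and
\[
R^2=[(p-k)^2+m^2][(p+k)^2+m^2],\qquad \zeta=\frac{2y}{x+y+m^2+R}<1 .
\]
Differentiating the Gegenbauer expansion of $1/(q^2+m^2)$ with respect to $m^2$ gives
\begin{equation}\label{exact}
T_c=\frac{32\pi K_F\,\zeta}{yR},\qquad L_c=\frac{p\zeta}{2k}\,T_c .
\end{equation}
Since $T_c\le C(1+p_>)^{-3}$ and $p\zeta/k\le p_</p_>$, these obey (\ref{kb}).

For the gluon part, the bracket in (\ref{TL}) equals $3\cos\theta-2pk\sin^2\theta/q^2$. An integration by parts in $\theta$ gives
\[
L_G=-2pk\,\big\langle \sin^2\theta\;(zG)'/z\big\rangle,\qquad z=q^2 .
\]
Now $|q|\ge p_>\sin\theta$, so $|L_G|\le2(p_</p_>)\langle|(zG)'|\rangle$. By (\ref{hyp}), $G\le Cw(|q|)$ and $|(zG)'|\le Cw(|q|)/\ell(|q|)$. Replacing $|q|$ by $p_>$ in these bounds costs at most a factor $C\sin^{-5/2}\theta$, which is integrable against $\sin^2\theta\,\dd\theta$. $\square$

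\medskip
We also need a {\em regulated} problem, in which $p$ and $k$ are restricted to $[1/\Lambda,\Lambda]$ and a bare mass $\Lambda^{-2}$ is added to the equation for $B$.

\medskip\noindent{\bf Lemma 2.} {\em There are $P$ and $C$, independent of $\Lambda$, such that every stable solution of the original or the regulated problem obeys}
\begin{equation}\label{L2}
\int_{k\le\rho}\!\dd\mu\,u^2\le\begin{cases}C\rho^4,&G\equiv0,\\ C\rho^2\ell(\rho),&G>0,\end{cases}\qquad(\rho\ge1),
\end{equation}
\begin{equation}\label{tail}
V\ge p/2,\qquad |V-p|\le Cp/\ell(p),\qquad |B|\le Cp^{-3/2}\qquad(p\ge P).
\end{equation}

\noindent{\em Proof.} In (\ref{stab}) take $h=\min(u,N)^2$ on $k\le\rho$ and zero elsewhere. Then $(\min_{p,k\le\rho}T)\int\dd\mu\,h\le1$. The minimum is at least $c\rho^{-4}$, and at least $cw(\rho)$ if $G>0$. Letting $N\to\infty$ gives (\ref{L2}). For $G>0$ its constant depends on $G$ alone.

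Next, $|V-p|\le\int\dd\mu\,|L|u$. If $G>0$, then $\int_{k\le\rho}\dd\mu\,u\le C\rho^3\ell^{1/2}$, and summing (\ref{kb}) over dyadic shells gives $|V-p|\le Cp\,\ell^{-1/2}$ for $p\ge1$.

If $G\equiv0$, then $L\le C(p_</p_>)p_>^{-4}$ outside $p/2<k<2p$, and these shells contribute $O(1)$. Inside that range $L\le Cp^{-3}(|p-k|+m)^{-1}$, and the Schwarz inequality gives $O(p^{1/2})$.

In both cases $V\ge p/2$ beyond some $P$. Inserting $u\le2/k$ back into the integral gives $|V-p|\le Cp/\ell$.

For $P'\ge P$ define, on functions of $p\ge P'$,
\[
\mathcal T\phi=4\!\int_{k>P'}\!\dd\mu\,T\frac{\phi}{k^2},\qquad 
\mathcal L\phi=4\!\int_{k>P'}\!\dd\mu\,|L|\frac{\phi}{k^2},\qquad \|\phi\|_\beta=\sup p^\beta|\phi| .
\]
By (\ref{kb}), $\mathcal T$ has norm at most $C/\ell(P')$ for $\beta=1$ and $\beta=3/2$. So does $\mathcal L$ for $\beta=-1$ and $\beta=3/2$. Enlarge $P$ so that these norms are at most $1/2$. Iteration then shows that
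\begin{equation}\label{iter}
0\le\phi\le\psi+\mathcal T\phi,\quad\|\phi\|_1<\infty\quad\Longrightarrow\quad\|\phi\|_{3/2}\le2\|\psi\|_{3/2},
\end{equation}
and likewise for $\mathcal L$ if $\|\phi\|_{-1}<\infty$.

Now $|B|\le Cp^{-2}+\mathcal T|B|$ with $P'=P$. Also $\|B\|_1<\infty$. This is trivial in the regulated problem, and otherwise follows from (\ref{chiral}) and $|B(p)|\le\|T(p,\cdot)u\|_{L^2}\|Bu\|_{L^2}$, whose first factor is $O(1/p)$. So (\ref{iter}) gives the bound on $B$. $\square$

\medskip
Stability extends to non-radial functions. The angular kernel is positive and symmetric, with row sums $T(p,k)$. Replacing $h$ by its root mean square on spheres therefore gives
\begin{equation}\label{stab4}
\iint\!\frac{\dd^4p\,\dd^4k}{(2\pi)^4}\,h(p)\,t(p-k)\,h(k)\le\int\!\dd^4p\,h^2|n|^2\qquad(h\ge0).
\end{equation}

\section{\label{unique}There is exactly one stable solution}

\noindent{\bf Theorem 1.} {\em Up to $B\to-B$, Eq.~(\ref{rad}) has exactly one stable solution. Either $B\equiv0$ or $B>0$ everywhere, and the solution depends continuously on $m$ at each $p$. Every solution with $B\ge0$, $B\not\equiv0$ is stable. Hence there is at most one such solution, and it exists if and only if no chirally symmetric solution is stable. If $G\equiv0$, the stable solution has $A\ge1$.}

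\medskip\noindent{\em Proof.} {\em Signs.} The function $f=Bu$ satisfies $Ff=f$. If $B\ge0$ and $B\not\equiv0$, then $B>0$ by (\ref{rad}), and the Schur test gives stability. Conversely, for a stable solution,
\[
\|f\|^2=(f,Ff)\le(|f|,F|f|)\le\|f\|^2 .
\]
Since $T>0$, equality forces $B$ to have one sign.

{\em Existence.} Write $\sigma=1/\bar n=(B+iV)u^2$. On the convex set of continuous functions with $B\ge\Lambda^{-2}$ we have $|\sigma|\le\Lambda^2$. The right side of the regulated equation maps this set continuously into a relatively compact subset of itself, so Schauder's theorem gives a solution $n_\Lambda$. If $G\equiv0$ we may also impose $V\ge p$, because $L>0$. The solution is stable, since $F(Bu)\le Bu$.

By (\ref{L2}), a subsequence of $\sigma_\Lambda$ converges weakly in $L^2$ on bounded intervals. The kernels are bounded, and the tails of the integrals are uniformly small by (\ref{kb}) and (\ref{tail}). So $n_\Lambda(p)$ converges, locally boundedly, to some $n(p)$ for every $p>0$.

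Fatou's lemma and (\ref{L2}) show that $n\ne0$ almost everywhere. The weak limit of $\sigma_\Lambda$ is therefore $1/\bar n$, and $n$ solves (\ref{rad}). Conditions (\ref{stab}) and (\ref{tail}) pass to the limit, and (\ref{tail}) implies (\ref{chiral}).

{\em Uniqueness.} Let $n_1,n_2$ be stable with $B_1,B_2\ge0$, and let $\delta$ denote their difference. The key identity is
\[
|\delta\sigma|=u_1u_2\,|\delta n| .
\]
With Lemma 2 it gives $|\delta V|\le Cp^{-3/2}+\mathcal L|\delta V|$ for $p\ge P$, and $\|\delta V\|_{-1}<\infty$. By (\ref{iter}), $\delta V=O(p^{-3/2})$. Thus $f=(u_1u_2)^{1/2}|\delta n|$ is in $L^2(\dd\mu)$.

Subtracting the two sets of equations,
\begin{equation}\label{tri}
|\delta n(p)|\le\int\!\dd\mu\,\big|T\,\mathrm{Re}\,\delta\sigma+iL\,\mathrm{Im}\,\delta\sigma\big|\le\int\!\dd\mu\,T\,u_1u_2|\delta n| .
\end{equation}
Multiply by $u_1u_2|\delta n|$ and integrate:
\begin{equation}\label{chain}
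\|f\|^2\le\iint\!\dd\mu\,\dd\mu\;f(p)\sqrt{F_1(p,k)F_2(p,k)}\,f(k)\le\tfrac12\big(f,(F_1+F_2)f\big)\le\|f\|^2 .
\end{equation}
Suppose $f\neq0$, so that every step is an equality. Since $|L|<T$, equality in (\ref{tri}) forces $\mathrm{Im}\,\delta\sigma=0$, and hence $V_1=V_2$. Equality in the middle step of (\ref{chain}) forces $u_1=u_2$ wherever $f>0$. Then $B_1=B_2$ as well, so $f=0$, a contradiction.

{\em Continuity.} Apply the compactness argument to stable solutions with $m_j\to m>0$. By uniqueness every subsequential limit is the stable solution at $m$. $\square$

\medskip
The proof also shows that the stable solution is the one selected by a positive bare mass $\Lambda^{-2}$ as $\Lambda\to\infty$. Every solution in which $B$ changes sign is unstable, and so is every symmetric solution once CSB occurs.

\section{\label{pion}Can anything be lighter than the pion?}

At real Euclidean total momentum $Q$, with $k_\pm=k\pm Q/2$, the ladder eigenvalue problem is
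\begin{equation}\label{bs}
\lambda\,\Gamma(p)=-\int\!\frac{\dd^4k}{(2\pi)^4}D_{\mu\nu}(p-k)\,\gamma_\mu S(k_+)\Gamma(k)S(k_-)\gamma_\nu .
\end{equation}
Here $\Gamma$ is an arbitrary Dirac matrix function, so all spins and parities are included. Let $|\Gamma|$ be its Hilbert-Schmidt norm and $u_\pm=u(k_\pm)$. We require $f=(u_+u_-)^{1/2}|\Gamma|\in L^2(\mathbb R^4)$. A solution with $\lambda=1$ and $Q\neq0$ would be a tachyon.

\medskip\noindent{\bf Theorem 2.} {\em Let $S$ be the solution with $B>0$. For $Q\ne0$ every eigenvalue of (\ref{bs}) has $|\lambda|<1$. For $Q=0$ the same is true with exactly one exception, $\lambda=1$ and $\Gamma\propto\gamma_5B$.}

\medskip\noindent{\em Proof.} Diagonalize $D_{\mu\nu}=\sum_id_i\,e^i_\mu e^i_\nu$, where $d_i\ge0$, $\sum d_i=t$, and three of the unit vectors $e^i$ are transverse to $q$. The matrices $\slashed e^{\,i}$ and $S/u$ are unitary, so
\begin{equation}\label{bstri}
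|\lambda|\,|\Gamma(p)|\le\int\!\frac{\dd^4k}{(2\pi)^4}\,t(p-k)\,u_+u_-|\Gamma(k)| .
\end{equation}
Let $F_\pm$ be the operators $u_\pm t\,u_\pm$, which have norm at most one by (\ref{stab4}). As in (\ref{chain}),
\[
|\lambda|\,\|f\|^2\le\tfrac12\big(f,(F_++F_-)f\big)\le\|f\|^2 .
\]
Suppose $|\lambda|\ge1$, so that equality holds throughout. Then $f$ is an eigenfunction of $F_++F_-$, so $f>0$ almost everywhere, and therefore $u_+=u_-$. For $Q\neq0$ this makes $u$ periodic. That is impossible, because $u$ is positive and tends to zero at infinity.

Let $Q=0$. The top eigenvalue of the positive kernel $F$ is simple, so $|\Gamma|\propto B$. Put $X=S\Gamma S$. Equality in (\ref{bstri}) means that, for almost all $p,k$ and each transverse $e^i$,
\begin{equation}\label{align}
-\slashed e^{\,i}X(k)\slashed e^{\,i}/|X(k)|=\lambda\,\Gamma(p)/|\Gamma(p)| .
\end{equation}
So $X(k)$ commutes with each product $\slashed e^{\,i}\slashed e^{\,j}$ of transverse vectors. Varying $p$, it commutes with all rotation generators, and is a combination of $1$ and $\gamma_5$.

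The left side of (\ref{align}) is then independent of $p$, and $\Gamma=B(c_1+c_2\gamma_5)$ with constant $c_1,c_2$. This gives $X=B(c_1S^2+c_2u^2\gamma_5)$. But $S^2$ contains a $\slashed k$ term proportional to $BV$, which is nonzero at large $k$. Hence $c_1=0$.

Finally, for $\Gamma=\gamma_5B$, Eq.~(\ref{bs}) with $\lambda=1$ is the first of Eqs.~(\ref{rad}). $\square$

\medskip
This is a ladder counterpart of Weingarten's inequality \cite{wein}, by which no flavored meson of QCD is lighter than the pion.

\section{\label{conf}The confining gap equation}

In this section $G\equiv0$. We use units with $m=1$, regard $A$ and $B$ as functions of $x=p^2$, and put
\[
\kappa=\frac{K_F}{2\pi m^2},\qquad s=1-\zeta .
\]
At fixed $x$, the variable $\zeta$ of Eq.~(\ref{exact}) runs over $(0,1)$, with
\begin{equation}\label{zeta}
y=\frac{\zeta(1+sx)}{s},\qquad \frac{\dd y}{R}=\frac{\dd\zeta}{s}.
\end{equation}
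The gap equations become, with no approximation,
\begin{equation}\label{one}
B(x)=4\kappa\int_0^1\!\frac{\zeta\,\dd\zeta}{s}\,\frac{B(y)}{yA^2+B^2},\qquad
A(x)=1+2\kappa\int_0^1\!\frac{\zeta^2\dd\zeta}{s}\,\frac{A(y)}{yA^2+B^2}.
\end{equation}
For $B=0$ they reduce to
\begin{equation}\label{wig}
A(x)=1+2\kappa\int_0^1\!\frac{\zeta\,\dd\zeta}{(1+sx)A(y)} .
\end{equation}
Any solution of (\ref{one}) with $A\ge1$ obeys
\begin{equation}\label{Aup}
A\le1+\kappa j(x)\le1+\kappa,\qquad j(x)=\int_0^1\frac{2\zeta\,\dd\zeta}{1+sx}.
\end{equation}
On $1\le A\le1+\kappa$, the right side of (\ref{wig}) contracts the distance $\sup|\ln(A/A')|$ by the factor $\kappa/(1+\kappa)$. So there is a unique symmetric solution $A_W\ge1$, obtained by iteration. Let $\lambda_W$ be the norm of its operator $F$.

\medskip\noindent{\bf Theorem 3.} {\em The solution with $B>0$ exists if and only if $\lambda_W>1$. It does not exist for $m^2\ge0.6K_F/\pi$, that is, for $\kappa\le5/6$. It does exist at $m^2=0.1K_F/\pi$, that is, at $\kappa=5$.}

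\medskip\noindent{\em Proof.} The criterion follows from Theorem 1, because a stable symmetric solution has $A\ge1$ and so equals $A_W$. From now on $A=A_W$.

{\em Monotonicity.} We claim that $A$ is nonincreasing and $(x+3)(A-1)$ is nondecreasing. It suffices to show that iteration of (\ref{wig}), starting from $A=1$, preserves these two properties.

They imply that $yA(y)$ is nondecreasing. Since $y$ grows with $x$, the second of Eqs.~(\ref{one}) shows that the new $A$ is nonincreasing. For $x'>x$, the increase in the new $(x+3)(A-1)$ is at least
\[
2\kappa(x'-x)\int_0^1\frac{\zeta(1-3s)\,\dd s}{(1+sx)(1+sx')A(y)},\qquad y=y(x,s).
\]
This is nonnegative, because $\int\zeta(1-3s)\dd s=0$ and the denominator increases with $s$.

{\em A test function.} Take $h=1/[y(y+2)]$ and define
\[
r(x)=(x+2)\int_0^1\frac{\dd s}{(1+sx)(y+2)}=(x+2)\int_0^1\frac{\dd s}{1/s+1+2x+s\zeta x^2}.
\]
Then $\int\dd\mu\,Th=4\kappa r/(x+2)$. The Schur test and the Rayleigh quotient give, respectively,
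\begin{equation}\label{tests}
\lambda_W\le\sup_x\frac{4\kappa r}{A^2},\qquad \lambda_W\ge\frac{4\kappa\,\mathrm E[r]}{\mathrm E[A^2]} .
\end{equation}
Here $\mathrm E$ is the average with weight $2\,\dd x/(x+2)^2$, under which $\xi=2/(x+2)$ is uniform on $(0,1)$.

{\em The case $\kappa\le5/6$.} By (\ref{wig}), (\ref{Aup}) and Jensen's inequality, $A(0)-1\ge\kappa/(1+\kappa\bar\jmath)$, where
\[
\bar\jmath=\int_0^\infty\frac{2y\,j(y)\,\dd y}{(1+y)^3}=\frac{2\pi^2}{3}-6<\frac35 .
\]
So $A(0)-1\ge2\kappa/3$. By monotonicity, $A\ge1+2\kappa/\omega$ with $\omega=x+3$.

The function $s\mapsto1/(1/s+c)$ is concave, and $s\zeta$ is symmetric under $s\leftrightarrow\zeta$. Symmetrizing the integrand of $r$ therefore bounds it by $1/(3+2x+s\zeta x^2)$. This is convex in $s\zeta$, which lies in $[0,1/4]$ and has mean $1/6$. Replacing it by its chord gives
\[
r\le\frac{x+2}{3(3+2x)}+\frac{8}{3(x+6)} .
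\]
Since $\kappa/(1+2\kappa/\omega)^2$ increases with $\kappa$ in this range, it is enough to check $4\kappa r\le(1+2\kappa/\omega)^2$ at $\kappa=5/6$. That follows from
\[
\frac{5}{2\omega-3}+\frac{80}{\omega+3}\le4+\frac{30}{\omega}+\frac{25}{\omega^2}\qquad(\omega\ge3).
\]
Using $1/(2\omega-3)\le1/(2\omega)+3/(2\omega^2)$, this reduces to $8\omega(\omega-5)^2+105-\omega^2\ge0$. The last inequality is clear both for $\omega\le10$ and for $\omega\ge10$. Hence $\lambda_W\le1$.

{\em The case $\kappa=5$.} Write $A$ for $A(x)$. Equations (\ref{wig}) and (\ref{zeta}) give
\[
A(A-1)=\kappa j+2\kappa\int_0^\infty\frac{\zeta^2\dd y}{yR}\Big[\frac{A}{A(y)}-1\Big].
\]
The region $y<x$ contributes a nonpositive amount. For $y>x$ put $\chi=(x+3)/(y+3)$. By monotonicity the bracket is at most $(A-1)(1-\chi)/[1+(A-1)\chi]$. Also $\zeta\le y/(y+1)$ and $R\ge y-x+1$, so that
\[
\frac{(1-\chi)\zeta^2\dd y}{yR}\le\frac{y^2(y+3)}{(y+1)^3}\,\frac{\dd y}{(y+3)^2}\le\frac{|\dd\chi|}{x+3}.
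\]
Integrating over $\chi$ gives
\begin{equation}\label{Abound}
A(A-1)\le\kappa\Big[j(x)+\frac{2\ln A}{x+3}\Big].
\end{equation}

Jensen's inequality, applied to $j=1-x\int2s\zeta\,\dd s/(1+sx)$, gives $j\le(1+2\xi)/3$. So $\mathrm E[j]\le2/3$. Moreover
\[
\mathrm E\Big[\Big(1+\frac{10}{e(x+3)}\Big)^2\Big]=1+\frac{20}{e}\Big(1-2\ln\frac32\Big)+\frac{100}{e^2}\Big(\frac53-4\ln\frac32\Big)=2.997\ldots<3 .
\]
Use $\ln A\le A/e$ in (\ref{Abound}), average, and apply the Schwarz inequality. The result is $\mathrm E[A^2]\le10/3+(3\,\mathrm E[A^2])^{1/2}$, that is, $\mathrm E[A^2]\le25/3$.

Finally, if $d$ is the denominator in the integral for $r$, the Schwarz inequality gives $\int\dd s/d\ge(\int\!\sqrt s\,\dd s)^2/\int s\,d\,\dd s$. This means $r\ge\frac{16}{3}\xi/(2+8\xi-\xi^2)$. With $\nu=3\sqrt2$,
\[
\mathrm E[r]\ge\frac{8}{3\nu}\Big[(\nu+4)\ln\frac{\nu+4}{\nu+3}-(\nu-4)\ln\frac{\nu-3}{\nu-4}\Big]=0.4209\ldots>\frac5{12}.
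\]
By (\ref{tests}), $\lambda_W>1$. $\square$

\medskip
The $A=1$ solutions quoted in \cite{corn} have $m^2$ between about $0.6K_F/\pi$ and $0.65K_F/\pi$. At these values the confining term alone does not break the symmetry once $A$ is included. There is a transition between $\kappa=5/6$ and $\kappa=5$, and by Theorem 1 it is continuous.

\section{\label{small}Small $m$ and the entropic condition}

\noindent{\bf Theorem 4.} {\em For $K_F>0$ and any allowed $G$, the stable solution has $B>0$ for all sufficiently small $m$. If $G\equiv0$, then as $m\to0$, uniformly on bounded sets of momenta,}
\begin{equation}\label{law}
A\to2,\qquad M^2=\frac{K_F}{\pi}\ln\frac{K_F^{1/2}}{m}\;[1+o(1)] .
\end{equation}

\noindent{\em Proof.} Use units with $2K_F=\pi$, and put
\[
\eta^2=\ln\frac1{m^2},\qquad \tau(q)=\frac1{\pi^2(q^2+m^2)^2},\qquad v=V\hat p .
\]
The confining contributions to $B$ and $v$ are the convolutions $\tau*(Bu^2)$ and $\frac12\tau*(vu^2)$. Let $\tau_r$ be $\tau$ restricted to $|q|<r$, so that $\int\tau_r=\ln(r^2/m^2)+O(1)$ for $r\ge m$. In this proof $c$ and $C$ are absolute constants. The $O$ and $o$ terms may depend on $G$ and on a fixed momentum bound $\rho\ge1$.

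{\em Step 1: local averages.} For a ball $\Omega$ of radius $r\ge m$ and any center, (\ref{stab4}) gives
\begin{equation}\label{ball}
\int_\Omega u\;\tau*(u1_\Omega)\le|\Omega| .
\end{equation}
With $r_i=2^im$, $i\ge0$, we have
\begin{equation}\label{dyad}
\tau(q)\ge c\sum_ir_i^{-4}\,1_{|q|\le2r_i} .
\end{equation}
For each $r_i\le r$, cover $\Omega$ by at most $C(r/r_i)^4$ disjoint cubes of side $r_i$. By the Schwarz inequality, that scale contributes at least $c(\int_\Omega u)^2/|\Omega|$ to the left side of (\ref{ball}). Hence
\begin{equation}\label{avg}
\frac1{|\Omega|}\int_\Omega u\le C\,[1+\ln(r/m)]^{-1/2}.
\end{equation}
Summing this over dyadic shells gives
\begin{equation}\label{sums}
\tau_1*u\le C\eta,\qquad(\tau_1-\tau_r)*u\le C\,\frac{1+\ln(1/r)}{\eta}\quad(m^{1/2}\le r\le1).
\end{equation}

{\em Step 2: localization.} For $|p|\le\rho$,
\begin{equation}\label{loc}
v=\tfrac12\tau_1*(vu^2)+O(1),\qquad\text{and if }G\equiv0,\quad B=\tau_1*(Bu^2)+O(1).
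\end{equation}
In the equation for $v$, the gluon term is $O(1)$ by (\ref{kb}) and (\ref{L2}). The confining term with $|q|>1$ is $O(1)$ by (\ref{avg}), using $L_c\le Cp/k^5$ for $k>2\rho+1$. In the equation for $B$ we use $Bu^2\le u\le1/k$, which holds because $A\ge1$.

{\em Step 3: symmetry breaking.} Fix $0<\gamma<1/2$. Let $\Omega$ have its center in $|p|\le\rho$ and radius $r\in[m^\gamma,1]$. By (\ref{sums}) and (\ref{loc}), on $\Omega$,
\[
|v|\le\tfrac12\tau_{r/10}*u+C\gamma\eta+O(1).
\]
Multiply by $u$ and average over $\Omega$. For the first term use (\ref{ball}) on the concentric ball of radius $1.1r$, and for the others use (\ref{avg}). The average of $|v|u$ is at most $\frac12(1.1)^4+C\gamma+o(1)$. This is below $4/5$ for a small absolute $\gamma$ and small $m$.

Since $B^2u^2+v^2u^2=1$, we have $Bu\ge1-|v|u$. So the average of $Bu$ over $\Omega$ is at least $1/5$, which proves CSB. From now on $G\equiv0$.

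{\em Step 4: the size of $B$.} By (\ref{sums}) and (\ref{loc}), $|n|\le C\eta$ on bounded sets for small $m$. The average of $Bu^2$ over each ball of Step 3 is thus at least $c/\eta$. At least $c\eta^2$ of the scales $r_i$ lie in $[m^\gamma,1]$, so (\ref{dyad}) gives $B\ge c\eta$.

{\em Step 5: the limit of $B$.} For a family of functions $\phi$, put $\phi^*=\sup_\rho\limsup_{m\to0}\sup_{|p|\le\rho}\phi$, and define $\phi_*$ in the same way with infima. For $Y=|v|/B$, Step 4 shows that $Y^*$ is finite, and (\ref{loc}) gives $Y^*\le Y^*/2$. So $Y^*=0$, and $b=B/\eta$ obeys
\begin{equation}\label{beq}
b=\eta^{-2}\tau_1*(1/b)+o(1).
\end{equation}
The kernel $\eta^{-2}\tau_1$ has mass $1+o(1)$. Hence $b^*\le1/b_*$ and $b_*\ge1/b^*$, that is, $b^*b_*=1$.

Asymptotically, half of this mass lies in $|q|<m^{1/2}$. The other half changes by $O(\eta^{-2})$ in $L^1$ under translations of length at most $m^{1/2}$. Therefore
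\[
|b(p)-b(k)|\le\tfrac12(1/b_*-1/b^*)+o(1)=\tfrac12(b^*-b_*)+o(1)\qquad\text{for }|p-k|\le m^{1/2}.
\]
Evaluate (\ref{beq}) at points where $b$ approaches $b^*$. Within distance $m^{1/2}$ of such a point, $b$ is asymptotically at least $(b^*+b_*)/2$. So
\[
b^*\le\frac1{b^*+b_*}+\frac1{2b_*}.
\]
With $b_*=1/b^*$ this says $b^*\le1$. Thus $B/\eta\to1$ and $\eta^2u^2\to1$.

{\em Step 6: the limit of $A$.} By (\ref{exact}), $A=1+\frac12\int\dd\mu\,\zeta T_cAu^2$. Put $\epsilon=\eta^{-3}$, let $p\le\rho$, and split the integral at $k=\rho+\epsilon$. In the outer part $Au^2\le u/k$ and $|q|>\epsilon$, so (\ref{avg}) bounds it by $O(\eta^{-1}\ln\eta)$.

In the inner part, $\int\dd\mu\,T_c=\eta^2+O(\ln\eta)$. The factor $\zeta$ changes this by at most $\int\dd\mu\,(1-\zeta)T_c=\int_0^1\zeta\,\dd\zeta=1/2$. So $\bar A(\rho)=\sup_{p\le\rho}A$ satisfies
\[
\bar A(\rho)\le1+o(1)+[\tfrac12+o(1)]\,\bar A(\rho+\epsilon),
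\]
uniformly for $\rho$ in compact subsets of $[1,\infty)$. Iterate this $\lfloor\eta^3\rfloor$ times, and use $A\le1+\kappa=1+e^{\eta^2}/4$ at the last step. The result is $A^*\le2$. The same argument with infima gives $A_*\ge2$.

Hence $M^2=(\eta^2/4)[1+o(1)]$, which is (\ref{law}) when units are restored. $\square$

\medskip
The limits $A=2$, $B=\eta$ are the zero-momentum values of the $\delta$-function model of Munczek and Nemirovsky \cite{munc}. That a regulated $1/q^4$ acts like a $\delta$ function is an old idea \cite{pag}. Theorem 4 establishes it for the nonlinear equations.

\medskip\noindent{\bf Corollary.} {\em Let $G\equiv0$. For every $\alpha>0$ there is an $m>0$ with $m=\alpha M(0)$. Every such solution has $M^2(0)<0.6K_F/(\pi\alpha^2)$, and as $\alpha\to0$,}
\[
M^2(0)=\frac{K_F}{\pi}\ln\frac1\alpha\;[1+o(1)] .
\]

\noindent{\em Proof.} The kernels of (\ref{one}) at $x=0$, viewed as acting on $\sigma$, are bounded. The continuity argument of Theorem 1 therefore applies to $B(0)$ and $A(0)$, and $M(0)/m$ is continuous in $m$. It vanishes for $m^2\ge0.6K_F/\pi$ by Theorem 3, and diverges as $m\to0$ by Theorem 4. This gives existence and the upper bound. It also shows that $\alpha\to0$ forces $m\to0$. Inserting $m=\alpha M(0)$ in (\ref{law}) gives the last claim. $\square$

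\section{\label{uv}The ultraviolet tail with both terms}

Let $G>0$ and $B>0$, and define $\Phi(p)=16\pi^2\int_{k\le p}\dd\mu\,Bu^2$. For $N_c$ colors, the condensate with cutoff $p$ is $-N_c\Phi(p)/4\pi^2$.

\medskip\noindent{\bf Theorem 5.} {\em The limit $\mathcal C=\lim_{p\to\infty}\Phi(p)/(\ln p^2)^a$ exists and is positive, and}
\begin{equation}\label{ope}
M=\frac{a\,\mathcal C\,(\ln p^2)^{a-1}}{p^2}\Big[1+O\Big(\frac1{\ln p}\Big)\Big].
\end{equation}

\noindent{\em Proof.} For $k\ge p\ge P$ we have $B(k)\le Cw(k)\Phi(p)+\mathcal TB$, with $P'=p$. So (\ref{iter}) gives
\begin{equation}\label{Bk}
B(k)\le Cw(p)\Phi(p)(p/k)^{3/2}.
\end{equation}
For $k<p$, Eqs.~(\ref{hyp}) and (\ref{kb}) give $T(p,k)=t(p)+O(w(p)k/p)$. Hence
\[
16\pi^2B(p)=t(p)\Phi(p)+O\Big(w(p)\!\int_0^p\frac kp\,\dd\Phi+\int_p^\infty\! w\,\dd\Phi\Big).
\]
Since $\dd\Phi\le CkB\,\dd k$ for $k\ge P$, Eq.~(\ref{Bk}) shows that both error terms are $O(w\Phi/\ell)$. Therefore
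\[
B=\frac{a\,\Phi}{p^2\ln p^2}\,[1+O(1/\ell)] .
\]
By Lemma 2, $A=1+O(1/\ell)$ and $\dd\Phi/\dd p^2=B[1+O(1/\ell)]$. So
\[
\frac{\dd\ln\Phi}{\dd\ln p^2}=\frac{a}{\ln p^2}+O(\ell^{-2}).
\]
The error is integrable in $\ln p^2$, and integration gives (\ref{ope}). $\square$

\medskip
The form (\ref{ope}) is the known operator-product result \cite{lane,pol}; an asymptotic derivation from the gap equation also appears in \cite{rob}. Here it is proved, with an error term, for the coupled equations with exact kernels. The constant $\mathcal C$ is the exact version of the integral that \cite{corn} estimates from the confining solution alone.

\section{Summary}

In the chiral limit, the rainbow gap equation with a confining term, an asymptotically free gluon term, or both has one stable solution up to a sign. When that solution breaks chiral symmetry, it is the only one with $B>0$. Its pion is massless, and no ladder channel has a tachyon.

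Confinement is enough for CSB when $m$ is small, and with the confining term alone the entropic condition $m=\alpha M(0)$ can always be met. The wave-function factor matters, however. It removes CSB from the purely confining equation at the previously used values of $m$. At small $m$ it tends to 2, and $M^2(0)$ grows as $(K_F/\pi)\ln(K_F^{1/2}/m)$.

These are theorems about the rainbow model with zero current mass, and we have taken the entropic origin of $m$ from \cite{corn} without proof. The numbers in Theorems 3 and 4 refer to the confining term alone, with the tensor structure $\delta_{\mu\nu}$ of \cite{corn}, and are not gauge invariant. We have not shown that there is only one transition in $m$, nor that the entropic condition has only one root.

\end{document}
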